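\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Uniqueness of size-2 positive semidefinite factorizations\\
by counting sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Dawson, Ho\c{s}ten,
Kubjas and Mets\"alampi on the uniqueness of size-$2$ positive semidefinite
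(psd) factorizations of matrices of rank $3$. The rank-one factors mark
points on a line and prescribe a sign at each of them. First we show that an
inequivalent factorization yields a nonzero polynomial of degree at most four
that respects these signs. Then we construct an inequivalent factorization,
by an explicit formula, whenever the signs change few enough times. The
argument is the same for every number of zero entries in the matrix.
\end{abstract}

\section{Introduction}

Write $\Sym^2$ for the space of real symmetric $2\times2$ matrices with the
inner product $\ip XY=\tr(XY)$, and $\Sym^2_+$ for its cone of positive
semidefinite (psd) matrices. A size-$2$ psd factorization of
$M\in\R_+^{p\times q}$ consists of factors
$A^{(1)},\dots,A^{(p)},B^{(1)},\dots,B^{(q)}\in\Sym^2_+$ with
$M_{ij}=\ip{A^{(i)}}{B^{(j)}}$. A matrix of rank $3$ has psd rank $2$ exactly
when it admits such a factorization, and $\M_{3,2}^{p\times q}$ denotes the
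set of these matrices.

A matrix $S\in\GL(2)$ acts on the factorizations of $M$ by
$A^{(i)}\mapsto S^TA^{(i)}S$ and $B^{(j)}\mapsto S^{-1}B^{(j)}S^{-T}$. We call
a factorization \emph{unique} if its orbit contains every size-$2$ psd
factorization of $M$.

Psd factorizations come from the theory of lifts of convex sets~\cite{GPT} and
are surveyed in~\cite{FGPRT}. A nonnegative matrix of rank $3$ determines two
nested polygons, and it has psd rank $2$ precisely when an ellipse fits
between them~\cite{GRT}. This picture has been used to show that the space of
orbits is connected~\cite{FGPRT}, to describe the boundary of
$\M_{3,2}^{p\times q}$ by contacts with three vertices and three
edges~\cite{KRR}, and recently to give a semialgebraic description of psd rank
at most $2$~\cite{KMO}.

Our purpose is to give a simple proof of the main theorem of Dawson,
Ho\c{s}ten, Kubjas and Mets\"alampi. In stating it, we permute rows and columns
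so that the six selected factors have indices $1,2,3$.

\begin{theorem}[{\cite[Theorem 1]{DHKM}}]\label{thm:main}
Fix a size-$2$ psd factorization of $M\in\M_{3,2}^{p\times q}$, and write its
rank-one factors as $A^{(i)}=a_ia_i^T$ and $B^{(j)}=b_jb_j^T$. Suppose that no
two of the $a_i$ are parallel and no two of the $b_j$ are parallel.
\begin{enumerate}
\item Let $M$ be positive. The factorization is unique if and only if, after
permuting rows and columns, $A^{(1)},A^{(2)},A^{(3)},B^{(1)},B^{(2)},B^{(3)}$
have rank one, $\ip{a_i}{b_j}\neq0$ for $i,j\le3$, and
\begin{equation}\label{eq:five}
\begin{split}
\frac{\det(a_1,a_2)\det(a_1,a_3)\ip{a_1}{b_1}\ip{a_1}{b_2}}
     {\det(b_1,b_3)\det(b_2,b_3)\ip{a_2}{b_3}\ip{a_3}{b_3}}&\ge0,\\
-\frac{\det(a_1,a_2)\det(a_2,a_3)\ip{a_2}{b_1}\ip{a_2}{b_2}}
     {\det(b_1,b_3)\det(b_2,b_3)\ip{a_1}{b_3}\ip{a_3}{b_3}}&\ge0,\\
\frac{\det(a_1,a_3)\det(a_2,a_3)\ip{a_3}{b_1}\ip{a_3}{b_2}}
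     {\det(b_1,b_3)\det(b_2,b_3)\ip{a_1}{b_3}\ip{a_2}{b_3}}&\ge0,\\
\frac{\det(b_1,b_2)\ip{a_1}{b_1}\ip{a_2}{b_1}\ip{a_3}{b_1}}
     {\det(b_2,b_3)\ip{a_1}{b_3}\ip{a_2}{b_3}\ip{a_3}{b_3}}&\ge0,\\
-\frac{\det(b_1,b_2)\ip{a_1}{b_2}\ip{a_2}{b_2}\ip{a_3}{b_2}}
     {\det(b_1,b_3)\ip{a_1}{b_3}\ip{a_2}{b_3}\ip{a_3}{b_3}}&\ge0.
\end{split}
\end{equation}
\item Let $M$ have exactly one zero entry. If the factorization is unique,
then, after permuting rows and columns, the same six factors have rank one,
$\ip{a_1}{b_1}=0$, the other $\ip{a_i}{b_j}$ with $i,j\le3$ are nonzero,
and~\eqref{eq:five} holds.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in~\cite{DHKM}, which goes through
rigidity theory. It classifies infinitesimally rigid factorizations by
polyhedral duality and computer calculations. It then reaches uniqueness by
means of analytic paths, higher-order flexes, transversality, and the
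connectedness theorem of~\cite{FGPRT}. The proof below needs none of these, and
it assumes no result about psd factorizations. Its tools are linear algebra in
$\Sym^2$ and Lagrange interpolation.

The idea is that~\eqref{eq:five} describes an order. For positive $M$, it says
that three inner vertices and three points of tangency alternate around the
ellipse. A second nested ellipse would then meet the first one six times,
counted with multiplicity, whereas distinct conics meet at most four times. We
make this count with one polynomial in one variable
(Proposition~\ref{prop:unique}). When there is less alternation, we write down
a second factorization (Proposition~\ref{prop:second}). Together these give a
criterion for all matrices in $\M_{3,2}^{p\times q}$
(Theorem~\ref{thm:criterion}).

Several ingredients are known, although we prove all that we use. The geometric
picture is that of~\cite{GRT,FGPRT,KRR}, and a deformation of a conic that
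keeps two tangencies, akin to Proposition~\ref{prop:second}, occurs
in~\cite{KRR}. Relating two factorizations by a linear map is
standard~\cite{FGPRT,DHKM}. Lemma~\ref{lem:signs} is the alternation argument
of Chebyshev approximation~\cite{Cheney}. Lemma~\ref{lem:congruence} is the
classical description of the linear maps that preserve a conic, and
formula~\eqref{eq:new} rests on the inverse of a rank-one update~\cite{SM}. In
hindsight, quartics are implicit in~\cite{DHKM}: the left kernel vector
computed there is, up to signs and scaling, the vector of Lagrange weights in
the proof of Lemma~\ref{lem:signs}.

Section~\ref{sec:nodes} attaches points on a line to a factorization and
studies polynomials with given signs at these points.
Section~\ref{sec:uniqueness} proves the criterion for uniqueness.
Section~\ref{sec:inequalities} translates it into~\eqref{eq:five} and ends with
the proof of Theorem~\ref{thm:main}.

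\section{Nodes and alternations of psd factorizations}\label{sec:nodes}

From now on, a size-$2$ psd factorization $(A^{(i)},B^{(j)})$ of
$M\in\M_{3,2}^{p\times q}$ is fixed. Until Section~\ref{sec:inequalities} we
allow parallel vectors and any number of zero entries. In
Section~\ref{sec:def} we define two integers $\ell$ and $m$, and in
Section~\ref{sec:signs} we relate $\ell$ to degrees of polynomials.

\subsection{Nodes}\label{sec:def}

For $x\in\R$ put
\[
V(x)=\begin{pmatrix}1&x\\x&x^2\end{pmatrix},\qquad
W(x)=\begin{pmatrix}x^2&-x\\-x&1\end{pmatrix},
\qquad\text{so that}\qquad \ip{V(x)}{W(y)}=(x-y)^2.
\]
Acting by a rotation $S$ multiplies all $a_i$ and $b_j$ by $S^T$. This changes
neither the orbit nor the determinants and inner products in~\eqref{eq:five}.
We may therefore assume that no $a_i$ has first coordinate zero and no $b_j$
has second coordinate zero. Then
\begin{equation}\label{eq:nodes}
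a_i=\lambda_i(1,s_i)^T,\quad b_j=\mu_j(-t_j,1)^T,\qquad
A^{(i)}=\lambda_i^2\,V(s_i),\quad B^{(j)}=\mu_j^2\,W(t_j),
\end{equation}
with $\lambda_i,\mu_j\neq0$. We call the real numbers $s_i$ and $t_j$ the
\emph{nodes} of the rank-one factors.

\begin{definition}
Split the nodes into the disjoint sets
\[
Z=\{s_i\}\cap\{t_j\},\qquad P=\{s_i\}\setminus Z,\qquad N=\{t_j\}\setminus Z .
\]
An \emph{alternation} of length $n$ is a sequence $x_1<\dots<x_n$ whose terms
lie alternately in $P$ and $N$, starting in either set. Let $\ell$ be the
greatest length of an alternation, with $\ell=0$ if $P\cup N$ is empty. Let
$m=|Z|$ and $\pi(x)=\prod_{z\in Z}(x-z)$.
\end{definition}

We will use two facts without comment. A matrix in $\Sym^2$ is definite
(positive or negative) if and only if its determinant is positive. A definite
matrix is not orthogonal to any nonzero psd matrix.

\subsection{Polynomials with prescribed signs}\label{sec:signs}

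If $x_1<\dots<x_n$ and $\omega(x)=\prod_k(x-x_k)$, then
\begin{equation}\label{eq:sign}
\omega'(x_k)=\prod_{r\ne k}(x_k-x_r)\quad\text{has sign }(-1)^{n-k}.
\end{equation}

\begin{lemma}\label{lem:signs}
\leavevmode
\begin{enumerate}
\item A nonzero polynomial $\varphi$ with $\varphi\ge0$ on $P$ and
$\varphi\le0$ on $N$ has degree at least $\ell-1$.
\item There is a polynomial $\varphi=\pm\prod_k(x-r_k)$, with $\max(\ell-1,0)$
real linear factors, such that $\varphi>0$ on $P$ and $\varphi<0$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\deg\varphi\le\ell-2$. Take an alternation
$x_1<\dots<x_\ell$ and let $\omega$ be as above. The coefficient of
$x^{\ell-1}$ in the Lagrange interpolation formula for $\varphi$ is
\[
\sum_{k=1}^{\ell}\frac{\varphi(x_k)}{\omega'(x_k)}=0 .
\]
By~\eqref{eq:sign}, the terms are all nonnegative or all nonpositive, so they
all vanish. Then $\varphi$ has $\ell$ roots, which is a contradiction.

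(2) Listed in increasing order, $P\cup N$ breaks into $\ell$ blocks that lie
alternately in $P$ and $N$. Put one root $r_k$ strictly between each two
consecutive blocks, and choose the sign that is correct on the first block. If
$\ell=0$, take $\varphi=1$.
\end{proof}

\section{Uniqueness in $\M_{3,2}^{p\times q}$}\label{sec:uniqueness}

This section shows that the number $\ell+2m$ decides uniqueness.
Section~\ref{sec:long} treats $\ell+2m\ge6$, and Section~\ref{sec:short} treats
$\ell+2m\le5$. Both start from the following consequence of the rank condition.

\begin{lemma}\label{lem:L}
The factors $A^{(i)}$ span $\Sym^2$. For every size-$2$ psd factorization
$(\tilde A^{(i)},\tilde B^{(j)})$ of $M$ there is an invertible linear map
$L:\Sym^2\to\Sym^2$ such that, for all $i,j$ and all $X\in\Sym^2$,
\begin{equation}\label{eq:L}
L(A^{(i)})=\tilde A^{(i)},\qquad \ip{L(X)}{\tilde B^{(j)}}=\ip{X}{B^{(j)}}.
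\end{equation}
\end{lemma}

\begin{proof}
The linear map $\Phi(X)=(\ip{X}{B^{(j)}})_{j=1}^q$ sends $A^{(i)}$ to the $i$th
row of $M$. Both $\Sym^2$ and the row space of $M$ have dimension three, so
$\Phi$ is an isomorphism between them and the $A^{(i)}$ span $\Sym^2$. The same
applies to $\tilde\Phi(X)=(\ip{X}{\tilde B^{(j)}})_{j=1}^q$. Take
$L=\tilde\Phi^{-1}\circ\Phi$.
\end{proof}

\subsection{Long alternations imply uniqueness}\label{sec:long}

Given a second factorization $(\tilde A^{(i)},\tilde B^{(j)})$, take $L$ from
Lemma~\ref{lem:L} and set
\[
F(x)=L(V(x)),\qquad f(x)=\det F(x).
\]
The entries of $F$ are polynomials of degree at most two, so $\deg f\le4$.

\begin{lemma}\label{lem:congruence}
If $f$ is the zero polynomial, then the two factorizations lie in the same
orbit.
\end{lemma}

\begin{proof}
Write $F(x)=F_0+xF_1+x^2F_2$. The matrices $F_0,F_1,F_2$ are linearly
independent because $L$ is invertible. The coefficients of $1$ and $x^4$ in $f$
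give $\det F_0=\det F_2=0$. Hence $F_0=\sigma uu^T$ and $F_2=\sigma\eta\,ww^T$
with signs $\sigma,\eta\in\{\pm1\}$ and independent $u,w\in\R^2$. Let $R$ be
the matrix with rows $u^T,w^T$. For some $\alpha,\beta,\gamma\in\R$,
\[
F(x)=\sigma R^T
\begin{pmatrix}1+\alpha x&\beta x\\ \beta x&\gamma x+\eta x^2\end{pmatrix}R .
\]
The middle matrix has determinant
$\gamma x+(\eta+\alpha\gamma-\beta^2)x^2+\alpha\eta x^3$. This vanishes
identically, so $\alpha=\gamma=0$ and $\beta^2=\eta=1$. Thus
$F(x)=\sigma S^TV(x)S$ for $S=\diag(1,\beta)R\in\GL(2)$. Since the $V(x)$ span
$\Sym^2$, we get $L(X)=\sigma S^TXS$ for all $X$. Here $\sigma=1$, because $L$
sends a nonzero factor $A^{(i)}$ to a psd matrix. Now~\eqref{eq:L} gives
$\tilde A^{(i)}=S^TA^{(i)}S$ and $S\tilde B^{(j)}S^T=B^{(j)}$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\ell+2m\ge6$, then the factorization is unique.
\end{proposition}

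\begin{proof}
Take a second factorization, with $F$ and $f$ as above. For the rank-one
factors $A^{(i)}$ and $B^{(j)}$, equations~\eqref{eq:nodes} and~\eqref{eq:L}
give
\begin{equation}\label{eq:F}
\lambda_i^2F(s_i)=\tilde A^{(i)},\qquad
\ip{F(x)}{\tilde B^{(j)}}=\mu_j^2(x-t_j)^2 .
\end{equation}
So $F(s_i)$ is psd, while $F(t_j)$ is orthogonal to the nonzero psd matrix
$\tilde B^{(j)}$ and is therefore not definite. Hence
\[
f(s_i)\ge0\qquad\text{and}\qquad f(t_j)\le0 .
\]

Next let $z=s_i=t_j\in Z$. The matrix $F(z)$ is psd, and it is nonzero since
$L$ is invertible. It is orthogonal to $\tilde B^{(j)}$, so $\tilde B^{(j)}$
has rank one. Use an orthonormal basis of $\R^2$ in which
$\tilde B^{(j)}=\diag(0,c)$ with $c>0$; this does not affect $f$.
By~\eqref{eq:F}, the entry $F_{22}(x)$ is a multiple of $(x-z)^2$. The psd
matrix $F(z)$ then has a zero diagonal entry, so $F_{12}(z)=0$. Therefore
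$(x-z)^2$ divides $f=F_{11}F_{22}-F_{12}^2$.

It follows that $f=\pi^2\varphi$ for a polynomial $\varphi$ with $\varphi\ge0$
on $P$ and $\varphi\le0$ on $N$. If $f$ were nonzero,
Lemma~\ref{lem:signs}(1) would give $\deg f\ge2m+\ell-1\ge5$. Hence $f=0$, and
Lemma~\ref{lem:congruence} applies.
\end{proof}

\subsection{Short alternations give a second factorization}\label{sec:short}

\begin{proposition}\label{prop:second}
If $\ell+2m\le5$, then the factorization is not unique.
\end{proposition}

\begin{proof}
We have $m\le2$, and the polynomial $\varphi$ of Lemma~\ref{lem:signs}(2) has
at most $4-2m$ linear factors. Split it as $\varphi=\varphi_1\varphi_2$ with
both degrees at most $2-m$. Then $g=\pi\varphi_1$ and $h=\pi\varphi_2$ are
nonzero polynomials of degree at most two, and
\[
g=h=0\ \text{ on }Z,\qquad gh>0\ \text{ on }P,\qquad gh<0\ \text{ on }N .
\]
By matching coefficients, choose $G,H\in\Sym^2$ with $\ip{V(x)}{G}=g(x)$ and
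$\ip{W(x)}{H}=h(x)$. For small $\varepsilon>0$ put
$\delta=\varepsilon/(1+\varepsilon\ip GH)$, which is also small and positive,
and define
\begin{equation}\label{eq:new}
\tilde A^{(i)}=A^{(i)}+\varepsilon\ip{A^{(i)}}{G}\,H,\qquad
\tilde B^{(j)}=B^{(j)}-\delta\ip{B^{(j)}}{H}\,G .
\end{equation}
These matrices factor $M$, because
\[
\ip{\tilde A^{(i)}}{\tilde B^{(j)}}
=M_{ij}+\bigl(\varepsilon-\delta-\varepsilon\delta\ip GH\bigr)
\ip{A^{(i)}}{G}\ip{B^{(j)}}{H}=M_{ij}.
\]

We check that they are psd when $\varepsilon$ is small. Factors of rank two
stay positive definite. Zero factors do not change, and neither do rank-one
factors with node in $Z$. For the others we use the identity
$\det(X+Y)=\det X+\ip{\adj X}{Y}+\det Y$ in $\Sym^2$. As $V(x)$ and $W(x)$ are
singular and are adjugates of each other,
\begin{equation}\label{eq:dets}
\begin{split}
\det\bigl(V(x)+\varepsilon g(x)H\bigr)
 &=\varepsilon\,g(x)h(x)+\varepsilon^2g(x)^2\det H,\\
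\det\bigl(W(x)-\delta h(x)G\bigr)
 &=-\delta\,g(x)h(x)+\delta^2h(x)^2\det G .
\end{split}
\end{equation}
For small $\varepsilon$, the first line is positive on the finite set $P$ and
the second on the finite set $N$. The traces stay positive as well, so the
factors with node in $P\cup N$ become positive definite.

Finally, fix $x_0$ with $g(x_0)h(x_0)\ne0$, and take $\varepsilon$ so small
that the first line of~\eqref{eq:dets} is also nonzero at $x_0$. Suppose that
$\tilde A^{(i)}=S^TA^{(i)}S$ for all $i$. The $A^{(i)}$ span $\Sym^2$, so
$X+\varepsilon\ip XG H=S^TXS$ for all $X$. At $X=V(x_0)$ the left side is
invertible and the right side is singular. This contradiction shows
that~\eqref{eq:new} lies in a different orbit.
\end{proof}

Propositions~\ref{prop:unique} and~\ref{prop:second} together prove the
following criterion.

\begin{theorem}\label{thm:criterion}
A size-$2$ psd factorization of $M\in\M_{3,2}^{p\times q}$ is unique if and
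only if $\ell+2m\ge6$.
\end{theorem}

\begin{example}
Take $A^{(i)}=V(s_i)$ and $B^{(j)}=W(t_j)$ with $(s_1,s_2,s_3)=(0,2,4)$, so
that $M_{ij}=(s_i-t_j)^2$. The factorization is unique for
$(t_1,t_2,t_3)=(1,3,5)$, where $(\ell,m)=(6,0)$, and for $(0,3,5)$, where
$(\ell,m)=(4,1)$. It is not unique for $(1,5,6)$, where $(\ell,m)=(4,0)$.
\end{example}

\section{Alternations and the five inequalities}\label{sec:inequalities}

It remains to express~\eqref{eq:five} in terms of nodes. After that,
Theorem~\ref{thm:main} follows from the cases $m=0$ and $m=1$ of
Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:translate}
Let $A^{(1)},A^{(2)},A^{(3)},B^{(1)},B^{(2)},B^{(3)}$ have rank one, let $t_3$
differ from the other five nodes, and put
$\omega(x)=\prod_{k=1}^3(x-s_k)(x-t_k)$. The left-hand sides of~\eqref{eq:five}
are, in order, positive multiples of
\[
-\frac{\omega'(s_1)}{\omega'(t_3)},\qquad
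-\frac{\omega'(s_2)}{\omega'(t_3)},\qquad
-\frac{\omega'(s_3)}{\omega'(t_3)},\qquad
\frac{\omega'(t_1)}{\omega'(t_3)},\qquad
\frac{\omega'(t_2)}{\omega'(t_3)}.
\]
\end{lemma}

\begin{proof}
Each left-hand side is homogeneous of degree $0$ or $\pm4$ in each of the six
vectors, so we may take $\lambda_i=\mu_j=1$ in~\eqref{eq:nodes}. Then
\[
\det(a_i,a_k)=s_k-s_i,\qquad \det(b_j,b_k)=t_k-t_j,\qquad
\ip{a_i}{b_j}=s_i-t_j .
\]
Multiply the numerators and denominators of the five fractions by $s_1-t_3$,
$s_2-t_3$, $s_3-t_3$, $t_3-t_1$ and $t_3-t_2$, respectively. Every denominator
becomes
\[
(t_3-t_1)(t_3-t_2)(s_1-t_3)(s_2-t_3)(s_3-t_3)=-\omega'(t_3).
\]
The numerators, with the leading signs included, become
\begin{align*}
(s_2-s_1)(s_3-s_1)\textstyle\prod_j(s_1-t_j)&=\omega'(s_1),\\
-(s_2-s_1)(s_3-s_2)\textstyle\prod_j(s_2-t_j)&=\omega'(s_2),\\
(s_3-s_1)(s_3-s_2)\textstyle\prod_j(s_3-t_j)&=\omega'(s_3),\\
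(t_2-t_1)(t_3-t_1)\textstyle\prod_i(s_i-t_1)&=-\omega'(t_1),\\
-(t_2-t_1)(t_3-t_2)\textstyle\prod_i(s_i-t_2)&=-\omega'(t_2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, the $s_i$ are distinct and the $t_j$ are distinct. For rank-one
factors we have $M_{ij}=\ip{a_i}{b_j}^2=\lambda_i^2\mu_j^2(s_i-t_j)^2$.

(1) Since $M$ is positive, all $\ip{a_i}{b_j}$ are nonzero and $m=0$. Choose any
three rank-one factors of each kind and number them $1,2,3$. Their six nodes
are distinct, so $\omega'$ vanishes at none of them. By
Lemma~\ref{lem:translate}, the inequalities~\eqref{eq:five} hold if and only if
$\omega'$ has one sign at $s_1,s_2,s_3$ and the opposite sign at $t_1,t_2,t_3$.
By~\eqref{eq:sign}, this happens exactly when the six nodes, in increasing
order, form an alternation. So some choice satisfies~\eqref{eq:five} if and
only if $\ell\ge6$, which is equivalent to uniqueness by
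Theorem~\ref{thm:criterion}.

(2) Permute rows and columns so that $M_{11}$ is the only zero entry. No factor
is zero, since $p,q\ge3$. Thus $A^{(1)}$ and $B^{(1)}$ are orthogonal nonzero
psd matrices, and both have rank one. Their nodes $s_1=t_1=z$ are the only two
that coincide, so $Z=\{z\}$ and $m=1$, and $\ip{a_i}{b_j}\ne0$ for
$(i,j)\neq(1,1)$.

Choose any two further rank-one factors of each kind and number them $2,3$.
Then $\omega(x)=(x-z)^2\omega_0(x)$, where $\omega_0$ has the four simple roots
$s_2,s_3,t_2,t_3$. Since $\omega'(z)=0$, Lemma~\ref{lem:translate} shows that
the first and fourth inequalities of~\eqref{eq:five} hold with equality. At a
root $x$ of $\omega_0$ we have $\omega'(x)=(x-z)^2\omega_0'(x)\neq0$. So the
other three inequalities hold if and only if $\omega_0'$ has one sign at
$s_2,s_3$ and the opposite sign at $t_2,t_3$. By~\eqref{eq:sign}, this happens
exactly when these four nodes form an alternation. Hence some choice
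satisfies~\eqref{eq:five} if and only if $\ell\ge4$, which is again equivalent
to uniqueness by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
The proof also gives the converse of part (2), and
Theorem~\ref{thm:criterion} covers matrices with more zeros. These cases bear
on the conjecture in~\cite{DHKM} that uniqueness and $2$-infinitesimal rigidity
agree on all of $\M_{3,2}^{p\times q}$. As far as we recall, that question is
listed in Townsend's repository \emph{Open Problems in Numerical Linear
Algebra} (described in~\cite{CS}), and it may have been answered there. We have
not consulted the repository, and we claim no priority for these additional
cases.
\end{remark}

\end{document}
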